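# Exact growth laws for epidemic spread in weighted scale-free networks

Claude

*Autonomous unpublished manuscript*

We determine, up to constant factors, the average epidemic curve of the susceptible-infected model on large Barrat–Barthélemy–Vespignani networks, where a link transmits with probability proportional to the power $\alpha$ of its weight. The curve rises as a power of time, with a transition at $\alpha=1/2$ when the network has many loops, and it saturates exponentially. The average strength of newly infected nodes falls as $t^{-\gamma}$ with $\gamma=\min(1,\alpha_c/\alpha)$, where $\alpha_c=1+1/(2\delta)$ and $\delta$ is the reinforcement parameter. The spread is hierarchical above $\alpha_c$ and not below it. All results are proved without mean-field approximation.

PACS numbers: 89.75.Hc, 87.23.Ge, 05.70.Ln

A broad degree distribution changes the course of an epidemic. The threshold can vanish [1], the infection cascades from hubs to small nodes [2], and the growth can be polynomial in time [3,4]. For unweighted, uncorrelated networks, Lee and Lee [4] derived approximate laws which imply that the degree of newly infected nodes falls as $1/t$. For preferential attachment graphs with infinite degree variance and i.i.d. transmission times, Jorritsma and Komjáthy [5] proved a criterion for the passage time between two random nodes to converge to a sum of two explosion times. Unequal transmission rates have been treated by edge-based approximations [6,7], and rigorously on static spatial graphs [8]. None of these theories covers weights that grow together with the topology, as in the model of Barrat, Barthélemy and Vespignani (BBV) [9]. There the picture rests on the simulations of Yan *et al.* [10,11]. They reported a power-law decay of the spreading velocity, a law $t^{-\gamma}$ for the strength of newly infected nodes, and no clear hierarchy, and they left the explanation open.

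In this letter we solve that model in the limit of large size, with matching upper and lower bounds. We obtain $\gamma$ and the growth exponents, and find two transitions in $\alpha$, the second of which restores the hierarchy. We also show that the power-law decay of the velocity does not survive in the limit.

The network starts from a complete graph on $n_0\ge m+1$ nodes with unit weights, and nodes are labelled in order of arrival. The strength $s_u$ is the total weight of the links at $u$. A new node $v$ picks $m\ge1$ targets $p_1(v),\dots,p_m(v)$ independently, with probabilities proportional to strength. For each pick of $u$, every old link $e$ at $u$ gains $\delta w_e/s_u$, computed from the values before this step, where $\delta>0$. Then $v$ is joined to its targets by links of weight 1, and parallel links are kept. Growth stops at $N$ nodes, giving the network $G$.

In the susceptible-infected (SI) process, a link from an infected to a susceptible node transmits in each time step with probability [10]

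$$\lambda_e=w_e^\alpha/\Theta,\qquad \Theta=w_M^\alpha, \tag{1}$$

where $w_M$ is the largest weight. Ref. [10] takes $0<\alpha<1$, and Ref. [11] allows any $\alpha>0$. Put

$$\theta=\frac{\delta}{1+\delta},\qquad \beta=\frac{1+\theta}{2},\qquad \alpha_c=\frac{\beta}{\theta}=1+\frac1{2\delta}. \tag{2}$$

Here $\theta$ and $\beta$ are the growth exponents of weights and strengths found in Ref. [9]. The natural unit of time is $\Theta$, which is of order $N^{\alpha\theta}$, so we always write $t=\lfloor\tau\Theta\rfloor$.

Let $a,b$ be independent uniform nodes, and let $T(a,b)$ be the time at which $b$ is infected when $a$ is the seed. Define

$$i_q(\tau)=\mathbf E[s_b^q;\,T(a,b)\le t],\qquad V_q(\tau)=\mathbf E[\Theta s_b^q;\,T(a,b)=t+1]. \tag{3}$$

The average is over networks, seeds and runs. Thus $i_0$ is the infected fraction, $V_0$ is the spreading velocity in the time unit $\Theta$, and $\overline S_{\inf}=V_1/V_0$ is the average strength of newly infected nodes. The results involve the scales

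$$x_\tau^{\,\theta}=\begin{cases}\tau^2, & m\ge2,\ \alpha<1/2,\\ \tau^2\ln(e/\tau), & m\ge2,\ \alpha=1/2,\\ \tau^{1/\alpha}, & m=1\text{ or }\alpha>1/2,\end{cases}\qquad
\sigma(\tau)=\begin{cases}1/\tau, & \alpha<\alpha_c,\\ 1/[\tau\ln(e/\tau)], & \alpha=\alpha_c,\\ \tau^{-\alpha_c/\alpha}, & \alpha>\alpha_c,\end{cases} \tag{4}$$

$$g(\tau)=x_\tau^{1-\beta},\qquad f(\tau)=g(\tau)/\sigma(\tau). \tag{5}$$

Bounds on epidemic averages refer to the upper and lower limits as $N\to\infty$ at fixed $\tau$. The sign $\asymp$ means equality up to positive factors that do not depend on $\tau$. These factors, like the constants $c,C$ below, may depend on $m,\delta,\alpha,n_0$.

**Theorem 1.** *For every $\alpha>0$,*

$$i_0\asymp f(\tau)^2\quad(\tau\le1),\qquad 1-i_0\asymp\tau e^{-m\tau}\quad(\tau\ge1). \tag{6}$$

*For $0<\alpha\le1$ the velocity satisfies*

$$V_0\asymp\tau g(\tau)^2\quad(\tau\le1),\qquad V_0\asymp\tau e^{-m\tau}\quad(\tau\ge1). \tag{7}$$

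For $m\ge2$ the velocity therefore rises as $\tau^{1+2/\delta}$ when $\alpha<1/2$, and as $\tau^{1+1/(\alpha\delta)}$ when $1/2<\alpha\le1$. The next result says which nodes are being infected.

**Theorem 2.** *For $0<\alpha\le1$ and all $\tau>0$,*

$$\overline S_{\inf}\asymp1+1/\tau. \tag{8}$$

*For every $\alpha>0$ there is $R>1$ such that the following holds for $\tau\le1$ and $M\ge1$, conditionally on $\tau/R<T(a,b)/\Theta\le\tau$.*

*(a) The mean of $s_b$ is $\asymp\sigma(\tau)$.*

*(b) If $\alpha<\alpha_c$, then $s_b\le M$ with probability at least $1-CM^{-c}$.*

*(c) If $\alpha>\alpha_c$, then $\sigma/M\le s_b\le M\sigma$ with probability at least $1-CM^{-c}$.*

So $\gamma=1$ throughout the range of Ref. [10]. Below $\alpha_c$ this power law is carried by rare hubs, while a typical newly infected node is weak. Above $\alpha_c$ the infection descends through the strength classes in order.

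We turn to the proofs. Their common tool is a moment bound for many weights and strengths at once, which is needed because a BBV node gains strength whenever a neighbor is picked. We combine it with two ideas from unweighted preferential attachment: path counting [12,13], and joining hubs through young common neighbors [14,15].

Give each link an independent unit exponential variable $\xi_e$, and let $t_e$ be the least integer $k\ge1$ with $(1-\lambda_e)^k\le e^{-\xi_e}$. Given $G$, these are the independent geometric waiting times of the links. Hence $T(a,b)$ is the least sum of $t_e$ along a path, and is symmetric. We have

$$t_e\le1+\Theta\xi_ew_e^{-\alpha},\qquad \mathbf P(t_e\le t\mid G)\le\tau w_e^\alpha. \tag{9}$$

Write $\mathbf E_n$ for expectation given the growth up to size $n$ and the $\xi_e$ of the existing links, and $\Delta$ for the next increment. Weights and strengths without an argument are final values, except inside $\mathbf E_n$ formulas. The total strength $s_{\rm tot}(n)$ grows by $2m(1+\delta)$ per step, so $h_n=2m(1+\delta)/s_{\rm tot}(n)=1/n+O(n^{-2})$.

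Put $p=p_1$, and set $p_j(u)=1$ for $u\le n_0$. The *line* of $v$ is the path $v,p(v),p(p(v)),\dots,1$, and its nodes after $v$ are the *ancestors* of $v$. Let $s_A$ be the total strength of a fixed set $A$. For $u>n_0$, let $d_u$ be the total strength of the nodes whose lines contain $u$. Then

$$\mathbf E_n\Delta w_e=\theta h_nw_e,\qquad \mathbf E_n\Delta s_A=\beta h_ns_A,\qquad \mathbf E_n\Delta d_u=h_nd_u. \tag{10}$$

Indeed, each end of $e$ contributes $m\delta w_e/s_{\rm tot}$ to the first drift. New links add $ms_A/s_{\rm tot}=(1-\beta)h_ns_A$ to the second. New members add a further $(1-\beta)h_nd_u$ to the third.

Fix $K=12m(1+\delta)$ and $\eta=\min(\alpha,1/(2K))$.

**Lemma 1.** *Let $X_1,\dots,X_k$ be adapted nondecreasing processes, with $X_l$ followed between stopping times $n_l\le n_l'\le N$. Suppose that during this period $X_l\ge1$ and $\mathbf E_n\Delta X_l=c_lh_nX_l$, with constants $c_l\in[0,1]$. Suppose also that in each step the increments of the processes being followed add up to at most $K$. Then for $-\eta\le q_l\le Q$,*

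$$\mathbf E\prod_lZ_l^{q_l}\le C^k,\qquad Z_l=\frac{X_l(n_l')}{X_l(n_l)}\Big(\frac{n_l}{n_l'}\Big)^{c_l}, \tag{11}$$

*where $C$ may depend on $Q\ge1$. The bound persists if, for at most $k$ prescribed steps $n\to n+1$, we insert a factor $Y_n\ge0$ that is known after that step and has $\mathbf E_nY_n=1$.*

*Proof.* Let $\rho_n=\sum q_l\Delta X_l/X_l$, summed over the processes being followed. Then $-1/2\le\rho_n\le QK$. The factors $F_n=(1+\rho_n)e^{-\mathbf E_n\rho_n}$ are positive and bounded, and $\mathbf E_nF_n\le1$. Replacing $F_n$ by $Y_n$ at the prescribed steps leaves a product of mean at most 1. Therefore $\mathbf E\prod F_n\prod Y_n\le C^k$.

Next, $\ln(1+\rho_n)\ge\rho_n-\rho_n^2$, and $\rho_n^2\le Q^2K\sum_l\Delta X_l/X_l^2$ by Cauchy–Schwarz. For each $l$, telescoping gives

$$\sum_n\frac{\Delta X_l}{X_l^2}\le(1+K)\sum_n\Big(\frac1{X_l(n)}-\frac1{X_l(n+1)}\Big)\le1+K.$$

The same bound shows that $\sum_n\Delta X_l/X_l=\ln[X_l(n_l')/X_l(n_l)]+O(1)$. Also $\sum_nh_n=\ln(n_l'/n_l)+O(1)$. Hence $\prod F_n\ge C^{-k}\prod Z_l^{q_l}$ in every realization. ∎

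Apply the lemma to single links, and use $w_M^q\le\sum_ew_e^q$. This gives

$$\mathbf Ew_M^{-\eta}\le CN^{-\eta\theta},\qquad \mathbf Ew_M^q\le C_qN^{q\theta}\quad(q>1/\theta), \tag{12}$$

so $\Theta$ is of order $N^{\alpha\theta}$ in probability.

**Lemma 2.** *Prescribe $k\ge0$ distinct links, each by a condition $p_j(v)=u$ with $v>n_0$, so that no node meets more than three of them. Let $\mathcal H$ be the event that all are present. For nodes $z,z'$ and $q,q'\in[-\eta,2]$,*

$$\mathbf E\Big[s_z^qs_{z'}^{q'}\prod_ew_e^\alpha;\,\mathcal H\Big]\le C\phi(z)^q\phi(z')^{q'}\prod_e\frac{C\phi(u)\psi(v)}{N}, \tag{13}$$

*where the products run over the prescribed links, $\phi(u)=(u/N)^{-\beta}$ and $\psi(v)=(v/N)^{\beta-1-\alpha\theta}$. Also $\mathbf P(\mathcal H)\le\prod_eCu^{-\beta}v^{\beta-1}$.*

*Proof.* For each link, follow $s_u$ from its birth to size $v-1$ with exponent 1, and $w_e$ from $v$ to $N$ with exponent $\alpha$ (or 0 for the last claim). Follow $s_z,s_{z'}$ from birth to $N$. Each strength occurs at most five times and each weight once, so the bound $K$ holds. The indicator of $p_j(v)=u$ equals $s_u(v-1)/s_{\rm tot}(v-1)$ times a factor of conditional mean 1, and different picks of $v$ are conditionally independent. Lemma 1 now gives both bounds. ∎

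Let $\hat w_u$ be the final weight of the link from $u$ to $p(u)$.

**Lemma 3.** *Let $v$ be reached from a given node by applying at most two prescribed maps $p_j$. For $n_0<u_1<\dots<u_k$ and $0\le q\le\eta$,*

$$\mathbf E\Big[\prod_l\hat w_{u_l}^{-q};\ \text{all }u_l\text{ are ancestors of }v\Big]\le\prod_l\frac C{u_l}\Big(\frac{u_l}N\Big)^{q\theta}. \tag{14}$$

*Proof.* First fix $v=u_{k+1}$. The event says that, for each $l$, the line of $p(u_{l+1})$ contains $u_l$. This has conditional probability $d_{u_l}/s_{\rm tot}$, evaluated at size $u_{l+1}-1$. Use Lemma 1, following $d_{u_l}$ from $u_l$ to $u_{l+1}-1$ with exponent 1, and each weight with exponent $-q$. Only one $d_u$ is followed at a time, and $d_u(u)=m$, so (14) results. If $v$ is random, prescribe the links leading to it as in Lemma 2 and sum over their targets. Each sum costs at most $C\sum_{u<z}u^{-\beta}z^{\beta-1}\le C'$. ∎

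With $k=1$ and $q=0$, a line has $O(\ln N)$ links on average. The terms 1 in (9) are therefore negligible against $\Theta$ along a line. Call $\sum\xi_ew_e^{-\alpha}$ the *length* of a path. Define the *core* $\mathcal C_x=\{1,\dots,n_x\}$, where $n_x=\lceil xN\rceil$.

Let $\ell_x$ be the length of the line from the first ancestor in $\mathcal C_x$ onward. Since $\eta/\alpha\le1$, subadditivity and (14) give

$$\mathbf E\,\ell_x^{\eta/\alpha}\le Cx^{\eta\theta}. \tag{15}$$

Links of the initial graph are covered directly by Lemma 1. So is the first link of a given $v\in\mathcal C_x$, and (15) then holds for the whole line of $v$. Expanding the product and using $w_e^{-\alpha}\le w_e^{-\eta}$, we also get, for every $B>0$,

$$\mathbf E\prod_{e\in\text{line}}(1+Bw_e^{-\alpha})\le(1+B)^2\prod_{u\le N}\Big[1+\frac{BC}u\Big(\frac uN\Big)^{\eta\theta}\Big]\le C_B. \tag{16}$$

We can now bound the early spread from above. Take $x=\Lambda x_\tau$, with $\Lambda$ a large constant and $\tau$ so small that $x<1/2$. Call a link open if $t_e\le t$. By (9) and (13), an open link between $u<v$ costs a factor $C_0\tau\phi(u)\psi(v)/N$, including the choice of $j$. Let $\mathcal K=\mathcal K_-+\mathcal K_+$ be this symmetric matrix on the nodes outside $\mathcal C_x$, split into steps to older and to younger nodes.

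Put $y=v/N$ and $J(y)=\int_y^1z^{\theta(1-2\alpha)-1}dz$. Bounding sums by integrals gives, at the node $v$,

$$\begin{aligned}\mathcal K_-\psi&\le C_1\tau x^{-\alpha\theta}\psi,&\mathcal K_+\psi&\le C_1\tau J(y)\phi,\\ \mathcal K_-\phi&\le C_1\tau x^{-\theta}\psi,&\mathcal K_+\phi&\le C_1\tau x^{-\alpha\theta}\phi.\end{aligned} \tag{17}$$

In all cases $\tau x^{-\alpha\theta}\le\Lambda^{-\alpha\theta}$. For large $\Lambda$ we choose a test function $\chi\ge\psi$ as follows.

- If $m\ge2$ and $\alpha>1/2$, then $J(y)\phi\le Cx^{-\alpha\theta}\psi$. So $\chi=\psi$ satisfies $\mathcal K\chi\le\chi/2$.
- If $m\ge2$ and $\alpha\le1/2$, then $\tau^2x^{-\theta}J(x)\le C\Lambda^{-\theta}$. So $\chi=\psi+4C_1\tau J(x)\phi$ satisfies $\mathcal K\chi\le\chi/2$.
- If $m=1$, no node outside the core has two older neighbors, so a self-avoiding path to the core only steps to older nodes. It is enough that $\chi=\psi$ satisfies $\mathcal K_-\chi\le\chi/2$.

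The last step into the core costs at most $C\tau x^{1-\beta}\psi$. Summing a geometric series, all paths from $v$ to the core together cost at most $C\tau x^{1-\beta}\chi(v)$.

If $T(a,b)\le t$, an open self-avoiding path joins $a$ and $b$. Paths that avoid the core contribute $O(1/N)$ after averaging over $a,b$. For $m\ge2$ this holds because $\chi$ and $\phi$ are bounded above and below at fixed $x$, so that $\sum_k\mathcal K^k1\le C_x$. For $m=1$ such a path consists of two monotone paths from its oldest node. A node starts at most $N^k/k!$ monotone paths with $k$ links, and each link costs at most $C_x/N$.

Any other path contains link-disjoint, possibly empty, paths from $a$ and from $b$ to the core. Applying (13) to their union gives, for $q,q'\in[-\eta,1]$,

$$\mathbf E[s_a^qs_b^{q'};\,T(a,b)\le t]\le CH_qH_{q'},\qquad H_q=x^{1-q\beta}+\tau x^{1-\beta}\int_x^1\phi^q\chi\,dy. \tag{18}$$

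Here $\phi^q\psi=y^{(\alpha_c-\alpha)\theta-q\beta-1}$. For the extra term of $\chi$ we use $\tau J(x)\le C$ when $q$ is small, and $\tau^2J(x)x^{-\theta}\le C$ when $q=1$. Integration yields, for a sufficiently small $q>0$,

$$H_1\le Cg,\quad H_0\le Cf,\quad H_q\le Cf\ \ (\alpha<\alpha_c),\quad H_{-q}\le Cf\sigma^{-q}\ \ (\alpha>\alpha_c). \tag{19}$$

The infected part of the core depends on the whole network. For the lower bound we therefore need estimates that hold for all its large subsets at once. Put $r(x)=x^{\theta/2}J(x)^{-1/2}$.

**Lemma 4.** *Fix a sufficiently small $x$. With probability tending to 1, all sets $A,A'\subset\mathcal C_x$ of size at least $n_x/4$ have the following properties, with constants independent of $x$.*

*(i) $s_A(n)\ge cn_x(n/n_x)^\beta$ for $n_x\le n\le N$.*

*(ii) At least $cNx^{1-\beta}$ nodes $z$ have $p(z)\in A$.*

*(iii) If $m\ge2$ and $\alpha\le1/2$, some node of $A'$ is within time $Cr(x)\Theta$ of $A$.*

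*(iv) If $\alpha\le\alpha_c$ and $x=x_\tau$, at least $cNf(\tau)$ nodes are within time $C\tau\Theta$ of $A$.*

*Proof.* Apply Lemma 1 to $k=\lceil n_x/4\rceil$ copies of $s_A/k$, each with exponent $-\eta$. Then $s_A(n)<\epsilon s_A(n_x)(n/n_x)^\beta$ has probability at most $(C\epsilon^\eta)^k$. This is below $4^{-n_x}$ for a small constant $\epsilon$, and a union bound over $A$ and $n$ proves (i).

Now fix $A,A'$. Suppose that a rule marks each node $z>n_x$ according to its targets and the $\xi_e$ of its $m$ links. Suppose that, when (i) holds, the conditional probabilities $\pi_z$ of marking add up to at least a number $\mu\ge8n_x$. If $I_z$ indicates a mark, then $\exp\sum(\pi_z/2-I_z)$ is a supermartingale. So the probability that (i) holds with fewer than $k=\lceil\mu/4\rceil$ marks is at most $e^{-\mu/4}$.

Call $z$ bad if one of its $m$ links has final weight below $\epsilon(N/z)^\theta$. The marks occur at stopping times. By Lemma 1, the probability that $k$ marks exist and at least half of the first $k$ are bad is at most $2^k(mC\epsilon^\eta)^{k/2}\le e^{-k}$, for small $\epsilon$. Since $4^{n_x}e^{-\mu/4}\to0$, all pairs $A,A'$ simultaneously have at least $\mu/8$ marked nodes that are not bad.

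It remains to choose the rules. By (i), a pick of $z$ lands in $A$ with conditional probability at least $c(n_x/z)^{1-\beta}$.

For (ii), mark $z$ if $p(z)\in A$. We can take $\mu=cNx^{1-\beta}$, which exceeds $8n_x$ for small $x$.

For (iii), mark $z$ if $p_1(z)\in A$, $p_2(z)\in A'$, and both links have $\xi_e\le Dr(x)(N/z)^{\alpha\theta}$. For a constant $D$ this threshold is at most $Dx^{\theta(1/2-\alpha)}J(x)^{-1/2}$, which is below 1 for small $x$. We can take $\mu=cD^2Nx^{1-\theta}r(x)^2J(x)=cD^2xN$, which exceeds $8n_x$ for large $D$. By (9), a marked node that is not bad gives the required path.

For (iv), mark $z$ if $p(z)\in A$ and this link has $\xi_e\le\tau(N/z)^{\alpha\theta}$, a threshold at most 1. We can take $\mu=cN\tau x^{1-\beta}\int_x^1\psi\,dy\asymp Nf$. This exceeds $8n_x$ because $f/x_\tau\to\infty$ as $\tau\to0$. Eq. (9) again finishes the proof. ∎

We claim that, for small $\tau$ and with probability at least $3/4-o(1)$, half of $\mathcal C_{x_\tau}$ lies within time $C\tau\Theta$ of node 1. By (15) and two uses of Markov's inequality, half of any given $\mathcal C_x$ lies within time $Cx^{\alpha\theta}\Theta$ of node 1 with that probability. This proves the claim when $m=1$ or $\alpha>1/2$.

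Otherwise, start from $x=2^{-k}x_\tau$, with $k$ so large that $x^{\alpha\theta}\le\tau$, and double $x$ repeatedly. If half of $\mathcal C_{x/2}$ has been reached, so has a quarter of $\mathcal C_x$. By (iii), less than a quarter of $\mathcal C_x$ is unreached after a further time $Cr(x)\Theta$. The number of doublings does not depend on $N$. Their total time is at most $C\tau\Theta$, because $r(x/2)\le2^{-\theta/2}r(x)$ and $r(x_\tau)\asymp\tau$. The claim follows.

By (i) and (ii), the reached half $A$ has strength at least $cNg$, and at least $cNg$ nodes have $p(z)\in A$. Moreover, at least $cNf$ nodes lie within time $C\tau\Theta$ of node 1. This follows from (iv) if $\alpha\le\alpha_c$, and from $f=x_\tau$ if $\alpha>\alpha_c$. Join such nodes through node 1, and note that rescaling $\tau$ by a constant changes $f$ and $g$ by bounded factors. For small $\tau$ we obtain

$$\begin{gathered}i_0\ge cf^2,\qquad i_1\ge cfg,\\ \mathbf P(T(p(a),b)\le t)\ge cgf,\qquad \mathbf E[s_b;\,T(p(a),b)\le t]\ge cg^2.\end{gathered} \tag{20}$$

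Together with (18) and (19), this gives $i_0\asymp f^2$ and $i_1\asymp fg$. These estimates extend to all $\tau\le1$ by monotonicity and $\mathbf Es_b\le C$. For a large constant $R$, subtracting the values at $\tau/R$ does not change their orders, which proves Theorem 2(a). Parts (b) and (c) follow from Markov's inequality and the bounds (18), (19) on $i_q$, $i_{-q}$ and $i_1$.

Consider next the late stage. We show that

$$\mathbf E[s_as_b;\,T(a,b)>t]\le C\tau e^{-m\tau}\qquad(\tau\ge1). \tag{21}$$

From $a$, form $m^2$ routes by applying any $p_j$, then any $p_{j'}$, and then following the line. Do the same from $b$. Cut each route at its first node in $\mathcal C_x$, where $x$ will tend to zero after $N\to\infty$. Let $\mathcal E$ be the event that:

1. the first three nodes of every route lie outside $\mathcal C_x$;
2. no node outside $\mathcal C_x$ is reached by two different decreasing paths starting from $a$ or $b$;
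3. on each route, the part cut off and the terms 1 in (9) together take time at most $\Theta/2$.

Conditions 1 and 3 fail with probability tending to zero in this double limit, by Lemma 2 and (15). If condition 2 fails, consider the youngest offending node. It yields either two decreasing paths from $a$ and $b$ that meet, or a decreasing path that splits and rejoins. Such a graph with $k$ links has $k-1$ free labels. There are at most $C^kN^{k-1}/(k-1)!$ of them, each of probability at most $(C_x/N)^k$, so the total is $O(1/N)$. Thus $\mathbf P(\mathcal E)\to1$.

Fix $G,a,b$ satisfying conditions 1 and 2. The cut routes then share only first links. Let $L$ be the least length of the $m$ continuations after a given first link.

If $m\ge2$, then $L$ is at most the mean of two independent lengths. So $\mathbf E[e^L\mid G]\le\prod(1-w_e^{-\alpha}/2)^{-1}$, with the product over two continuations. If $m=1$, every link of the continuation has weight at least $1+\delta$, because its younger end has been picked and had only this link at its first pick. In this case $\mathbf E[e^L\mid G]=\prod(1-w_e^{-\alpha})^{-1}$.

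In both cases the bound is at most $\prod(1+Bw_e^{-\alpha})$ for a constant $B$. Let $W$ be the largest of these $2m$ products. By (16) and Hölder's inequality, every moment of $W$ is bounded uniformly in $N$ and $x$.

Since $\mathbf P(\xi_e+L>y\mid G)\le We^{-y}$, the shortest cut route from $a$ is longer than $y$ with probability at most $(We^{-y})^m$. Its length is thus dominated by $\ln W$ plus an exponential variable of rate $m$. The same holds independently for $b$. Consequently

$$\mathbf P(T(a,b)>t,\ \mathcal E\mid G,a,b)\le CW^{2m}\tau e^{-m\tau}.$$

By Lemma 2, $s_as_b$ has a bounded moment of each order between 1 and $1/\beta$. Hölder's inequality now gives (21).

For the converse, call a node *fresh* if it still has exactly $m$ links, all of weight 1. Consider $v>(1-\epsilon)N$. By Lemma 2, one of its targets lies in $\mathcal C_x$ with probability at most $Cx^{1-\beta}$. The probability that $v$, or a target of $v$ outside $\mathcal C_x$, is picked after $v$ arrives is at most $C_x\epsilon$. Choosing first $x$ and then $\epsilon$ small makes $v$ fresh with probability at least $1/2$. By Jensen's inequality, $a$ and $b$ are then fresh, distinct and nonadjacent with probability at least some $c_0>0$.

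For such a pair let $\zeta_a=\min_{e\ni a}t_e-1$, and define $\zeta_b$ likewise. Geometric variables have no memory, so $T=\zeta_a+\zeta_b+T'$ with three independent nonnegative terms. With $\kappa=(1-1/\Theta)^m$,

$$\mathbf P(\zeta_a+\zeta_b=l\mid G)=(l+1)(1-\kappa)^2\kappa^l.$$

Hence $1-i_0\ge c_0(1+m\tau)e^{-m\tau}$, which with (21) completes (6). The same decomposition gives

$$\Theta\,\mathbf P(T=t+1\mid G)\ge\tfrac12\Theta t(1-\kappa)^2\kappa^{t+1}\,\mathbf P(T\le t/2\mid G).$$

By (21), $\mathbf P(T>t/2)\le c_0/2$ once $\tau$ exceeds a constant $\tau_1$. Therefore $V_0\ge c\tau e^{-m\tau}$ for $\tau\ge\tau_1$.

Finally, we finish the single-step estimates for $\alpha\le1$. By symmetry, regard $b$ as the seed. A susceptible node $a$ is infected in the next step with probability at most $\sum w_e/\Theta$, summed over its links to infected nodes. This probability is at least $1/\Theta$ if $p(a)$ is infected. Counting each link at its infected or at its susceptible end gives, for $q=0,1$,

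$$V_q\le\min\big\{\mathbf E[s_as_b^q;\,T(a,b)\le t],\ \mathbf E[s_as_b^q;\,T(a,b)>t]\big\}, \tag{22}$$

$$V_q\ge\mathbf E[s_b^q;\,T(p(a),b)\le t<T(a,b)]\ge\mathbf E[s_b^q;\,T(p(a),b)\le t]-i_q. \tag{23}$$

Here $f=\tau g$, so the subtracted term is smaller than the lower bounds (20) by a factor $O(\tau)$. Eqs. (18)–(20) then give $V_0\asymp\tau g^2$ and $V_1\asymp g^2$ for $\tau$ up to a small constant $\tau_0$. For $\tau\ge\tau_1$, Eqs. (21) and (22) and $V_1\ge V_0$ show that both are $\asymp\tau e^{-m\tau}$.

Between $\tau_0$ and $\tau_1$ both are at most $\mathbf Es_as_b\le C$. For a lower bound, (23) and $\mathbf Es_a\le C$ show that, for a large constant $M$, the following event has probability at least $c$: at time $\tau_0$ the node $a$ is susceptible, $p(a)$ is infected, and $s_a\le M$. Such a node stays susceptible until $\tau_1$ with probability at least $(1-M/\Theta)^{\tau_1\Theta}$. Hence $V_0\ge c'$ on the whole interval. This proves (7) and (8), and completes both theorems. ∎

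In summary, we have found the growth laws of the SI epidemic on BBV networks. The exponent $\gamma$ equals 1 up to $\alpha_c$, with a logarithmic correction at that point, and equals $\alpha_c/\alpha$ in the hierarchical regime beyond it. The proof also identifies what sets the velocity, a question raised in Ref. [10]. For $\alpha<1/2$ it is the many light two-step paths between hubs, and for $\alpha>1/2$ it is the heavy links between old nodes. The first mechanism is absent for $m=1$, so the degree exponent, which depends only on $\delta$ [9], does not determine the growth law even at fixed $\alpha$.

The late stage is governed by fresh nodes and is exponential. Averaging at a fixed step $t=yN^{\alpha\theta}$ does not restore a power law: the susceptible fraction is at most $\mathbf P(\Theta>\sqrt y\,N^{\alpha\theta})+1-i_0(\sqrt y)$, which by (6) and (12) falls faster than every power of $y$. The constant prefactors, the single-step velocity for $\alpha>1$, and the finite-size corrections at the size $N=10^4$ of Refs. [10,11] remain open.

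___

[1] R. Pastor-Satorras and A. Vespignani, Phys. Rev. Lett. **86**, 3200 (2001).

[2] M. Barthélemy, A. Barrat, R. Pastor-Satorras and A. Vespignani, Phys. Rev. Lett. **92**, 178701 (2004).

[3] A. Vazquez, Phys. Rev. Lett. **96**, 038702 (2006).

[4] M. J. Lee and D.-S. Lee, arXiv:1807.01648.

[5] J. Jorritsma and J. Komjáthy, arXiv:1907.01907.

[6] Z. Yang and T. Zhou, arXiv:1112.5683.

[7] W. Wang *et al.*, arXiv:1407.0774.

[8] J. Komjáthy, J. Lapinskas and J. Lengler, arXiv:2004.01149; Z. Benjert, J. Komjáthy, J. Lengler, J. Lapinskas and U. Schaller, arXiv:2604.26939.

[9] A. Barrat, M. Barthélemy and A. Vespignani, Phys. Rev. Lett. **92**, 228701 (2004); arXiv:cond-mat/0406238.

[10] G. Yan, T. Zhou, J. Wang, Z.-Q. Fu and B.-H. Wang, arXiv:cond-mat/0407598.

[11] G. Yan, T. Zhou, J. Wang, Z.-Q. Fu and B.-H. Wang, Chin. Phys. Lett. **22**, 510 (2005).

[12] B. Bollobás and O. Riordan, Combinatorica **24**, 5 (2004).

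[13] S. Dereich, C. Mönch and P. Mörters, Adv. Appl. Probab. **44**, 583 (2012).

[14] S. Dommers, R. van der Hofstad and G. Hooghiemstra, J. Stat. Phys. **139**, 72 (2010).

[15] P. Mörters and L. Schätze, arXiv:2606.27844.
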